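\documentclass[conference,10pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[lined,boxed,linesnumbered,ruled]{algorithm2e}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lst}{\leq_{\text{st}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{Near-Optimal Data Freshness in Multi-Server Information-Update Systems with Arbitrary Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study information-update systems in which packets arrive at arbitrary times, possibly out of order, and reach a destination through several parallel servers. Freshness at the destination is measured by the \emph{age of information}. The preemptive Last-Generated First-Served (LGFS) policy is known to minimize the age process when service times are exponential, and non-preemptive LGFS is known to be within an additive gap of the best average age when they are New-Better-than-Used (NBU). We remove these assumptions. We give a causal policy that coincides with preemptive LGFS in the exponential case. For every service time distribution and every number of servers, it is within absolute constants of every other policy, even one that knows all arrivals in advance. The comparison holds along coupled sample paths and for all non-decreasing age penalty functions at once. With an infinite buffer, the policy loses at most a factor of $24$ in time-average age and $7.5$ in maximum age. We also extend the additive gap from NBU distributions to all distributions with finite mean. Some loss is unavoidable: when preempted packets resume their service, the exponential distribution is the only one for which an age-optimal policy always exists.
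\end{abstract}

\section{Introduction}
Remote monitors, controllers and news feeds act on the most recent report they have received. These reports often travel over several channels whose delays are random, and the delays may be nearly constant, multimodal or heavy-tailed.

The usual measure of freshness in such systems is the \emph{age of information} $\Delta(t)=t-U(t)$, where $U(t)$ is the latest generation time among the packets delivered by time $t$ \cite{kaul,survey}.

Bedewy, Sun and Shroff \cite{bss16} proved that, with i.i.d.\ exponential service times, preemptive LGFS makes the whole age process stochastically minimal, for any arrivals and any number of servers. They left general distributions to future work. In \cite{bss19} they added packet replication and showed that, for NBU service times $X$, non-preemptive LGFS has an average age within $\E[X]$ of the optimum. Related results cover multihop networks \cite{multihop} and multiple flows \cite{sunkompella}. Their guarantees against preemptive policies also rest on exponential or NBU service times.

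A second line of work allows general distributions but restricts the rest of the model. Timeouts and preemption rules have been optimized for one server fed by Poisson arrivals or by a source that samples at will \cite{champati,akar,li}. Saurav and Vaze \cite{saurav} allow arbitrary arrivals and obtain a $4$-competitive policy for the average age. They assume one server, packets that arrive as soon as they are generated, and service times that are revealed on arrival.

We ask what remains of the theorem of \cite{bss16} when nothing is assumed about the distribution. Can one policy still be good for all arrival sequences and all age penalties? Our contributions are as follows.
\begin{itemize}
\item We introduce the causal \emph{replay-LGFS} policy. For every distribution, its age process is stochastically dominated by that of any other policy, after the latter is stretched in time and height by absolute constants (Theorem~\ref{thm1}). This gives constant-factor bounds for the average age and the maximum age. It also bounds every time-average penalty up to a constant rescaling of the age. For exponential service times the policy is preemptive LGFS, so it is exactly optimal. To our knowledge, this is the first constant-factor guarantee that covers both arbitrary arrivals and arbitrary distributions of unrevealed service times, even for one server.
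\item We remove the NBU assumption from the additive bound of \cite{bss19}. The gap is at most $\E[X]$ when preempted transmissions start over, and at most $2\E[X]$ when they resume (Theorem~\ref{thm2}).
\item We prove converses (Theorem~\ref{thm3}). When transmissions resume, exact optimality fails for every non-exponential distribution. The stretching in time cannot be omitted. Finally, no policy that ignores the distribution, including either form of LGFS, is within a constant factor of optimal.
\end{itemize}

Several ingredients are borrowed. The LGFS rule and the use of coupling come from \cite{bss16}. Collecting jobs over geometrically growing intervals and then running a schedule chosen in hindsight is a classical device of online scheduling \cite{hall}. The optimal timeout behind Theorem~\ref{thm2} and the multi-scale argument in Theorem~\ref{thm3}(c) adapt ideas of Luby, Sinclair and Zuckerman \cite{luby}. Expressing the age through first delivery times follows \cite{saurav}. The new step is a coupling under which every interval where our policy fails is also an interval where the competing policy delivers nothing new.

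\section{Model and Formulation}
\subsection{Notations and Definitions}
We write $y^+=\max\{y,0\}$, and $|S|$ for the Lebesgue measure of $S$.

\begin{definition}\textbf{Stochastic Ordering:} \cite{shaked}
For processes $Y$ and $Z$, we write $Y\lst Z$ if
\[
\E[f(Y(t_1),\ldots,Y(t_n))]\leq\E[f(Z(t_1),\ldots,Z(t_n))]
\]
for all $n$, all $t_1,\ldots,t_n$, and all bounded measurable non-decreasing $f$. This holds whenever $Y$ and $Z$ can be constructed on one probability space so that almost surely $Y(t)\leq Z(t)$ for all $t$.
\end{definition}

\begin{definition}\textbf{NBU:}
A distribution function $F$ is NBU if $1-F(y+z)\leq(1-F(y))(1-F(z))$ for all $y,z\geq0$.
\end{definition}

\subsection{Queuing System Model}
There are $m$ identical servers and a buffer of size $B$. Packet $i$ is generated at time $s_i>0$ and arrives at time $a_i\geq s_i$. Finitely many packets arrive in any bounded interval, and the times are otherwise arbitrary.

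A \emph{transmission} of a packet completes, and delivers the packet, once the service it has received reaches its service time. Service times are i.i.d.\ copies of a random variable $X\in(0,\infty)$ with distribution function $F$. Atoms and infinite moments are allowed. Without the memoryless property the meaning of preemption matters, so we treat two modes.
\begin{itemize}
\item \emph{Resume mode.} Each packet has one transmission. It can be paused and later continued on any server, and it uses one server at a time. We set $r=1$.
\item \emph{Restart mode.} An interrupted transmission is lost, and each new transmission draws a new service time. A server may restart the packet it holds. Up to $r\leq m$ transmissions of a packet may run at once, and the others are cancelled when one completes.
\end{itemize}
We fix the parameters $\I=\{m,r,B,(s_i,a_i)_{i\geq1}\}$. All probabilities are conditional on $\I$.

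\subsection{Scheduling Policy}
A policy assigns packets to servers using $F$, $\I$, an independent random seed, and the completions observed so far. It never sees the service time of an unfinished transmission. Let $\Pi$ be the set of all policies. A policy is \textbf{causal} if it does not use future arrivals. We take every policy to be defined for all service times in $(0,\infty]$, which costs nothing because it may idle on impossible histories.

The preemptive LGFS (\textbf{prmp-LGFS}) policy lists the packets in the system from freshest to oldest and gives $r$ servers to each in turn, until the servers run out. For exponential $F$, it satisfies
\begin{equation}\label{known}
\Delta_{\text{prmp-LGFS}}\lst\Delta_\pi\quad\text{for all }\I\text{ and }\pi\in\Pi.
\end{equation}
This is \cite[Theorem 1]{bss16} for $r=1$ and causal $\pi$, and \cite[Theorem 1]{bss19} in general.

\subsection{Performance Metric}
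Let $U_\pi(t)$ be the largest generation time delivered by time $t$ under $\pi$, or $0$ if nothing has been delivered. The age is $\Delta_\pi(t)=t-U_\pi(t)$. An \emph{age penalty functional} is a non-decreasing functional $g$ of the age process. The main examples are the maximum age over $[0,T]$ and the time average of $h(\Delta(t))$, where $h:[0,\infty)\to[0,\infty)$ is non-decreasing. The long-run average age is
\[
\bar\Delta_\pi=\limsup_{T\to\infty}\frac1T\,\E\int_0^T\Delta_\pi(t)\,dt.
\]

\begin{definition}\textbf{Held Age:}
For $c>0$, let
\[
\Delta^{[c]}(t)=\sup\{\Delta(\tau):\tau\leq t\leq\tau+c\Delta(\tau)\}.
\]
\end{definition}
Each value of the age is thus held for $c$ times its own size. The processes $\Delta^{[c]}$ and $\Delta$ have the same supremum over $[0,T]$.

\section{Optimality Analysis}
Let $H(y)=-\ln(1-F(y))\in[0,\infty]$. If some transmissions receive fixed amounts of service $y_j$, then none completes with probability $\exp(-\sum_jH(y_j))$. We call $\sum_jH(y_j)$ their \emph{hazard}.

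\begin{definition}
The \emph{batch} of an interval $(x,t]$ consists of the packets with $x<s_i\leq a_i\leq t$. A \emph{plan} for $(x,t]$ is a fixed timetable of transmissions of these packets within $(x,t]$. It is drawn up as if nothing completes, and it respects the arrival times, the number of servers and the mode. Let $\Lambda(x,t)$ be the supremum of the hazards of all plans.
\end{definition}

The value $\Lambda(x,t)$ is known at time $t$. A scheduler that has fallen short of it can catch up in the next $t-x$ units of time.

\begin{lemma}\label{lem:replay}
Suppose that the batch of $(x,t]$ has $N\geq1$ packets, all in the system at time $t$. Then there is a timetable for $(t,2t-x]$, called a \emph{replay}, that keeps $\min\{m,rN\}$ servers busy with these packets and, if carried out in full, leaves their transmissions with hazard at least $\Lambda(x,t)$. In restart mode, each of these servers keeps the same packet throughout.
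\end{lemma}
\begin{proof} See Appendix~\ref{app:replay}. \end{proof}

\begin{algorithm}[h]
At all times, the servers not claimed by a replay apply prmp-LGFS to the packets outside the batch being replayed\;
$u:=0$ and $t:=$ the time of the first arrival\;
\While{the system is ON}{
$L:=\theta(t-u)$. The current \emph{frame} is $(t,t+L]$. Examine its batch at time $t+L$\;
\uIf{a packet of the batch has been delivered}{the frame \emph{succeeds}\;}
\uElseIf{the batch has received hazard at least $\Lambda(t,t+L)$}{the frame \emph{fails}\;}
\Else{run a replay until it delivers a packet or time $t+2L$ is reached\;
the frame \emph{succeeds} if the replay delivers a packet, and \emph{fails} otherwise\;}
\eIf{the frame succeeded}{$(u,t):=(t,\,t+2L)$\;}{$t:=t+L$\;}
}
\caption{Replay-LGFS with parameter $\theta\in(0,1/2)$.}\label{alg}
\end{algorithm}

Algorithm~\ref{alg} defines the replay-LGFS policy, which we denote by $P$. The variable $u$ is a lower bound on $U_P$, so each frame lasts a fraction $\theta$ of an upper bound on the age. The outcome of a frame is known by time $t+2L$. After a failure the next frame ends at $t+(2+\theta)L$, and after a success it starts at $t+2L$. Since $P$ acts on a frame only when that frame ends, $P$ is causal and replays never overlap. With $B=\infty$ it drops no packet.

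\begin{theorem}\label{thm1}
Consider any distribution $F$, either mode, any $\I$ with $B=\infty$, and any $\pi\in\Pi$. The processes $\Delta_P$ and $\Delta_\pi$ can be constructed on one probability space so that, almost surely, the following hold for all $t,T>0$ and all non-decreasing $h\geq0$.

(a) If $\theta=1/4$, then
\begin{align}
\Delta_P(t)&\leq7.5\,\Delta_\pi^{[5]}(t),\label{eq:path}\\
\int_0^T\Delta_P(t)\,dt&\leq24\int_0^T\Delta_\pi(t)\,dt,\label{eq:mean}\\
\int_0^Th(\Delta_P(t))\,dt&\leq6\int_0^Th(15\Delta_\pi(t))\,dt.\label{eq:pen}
\end{align}

(b) If $\theta=\epsilon/8$ with $0<\epsilon\leq1$, then
\begin{equation}\label{eq:eps}
\int_0^T\!h(\Delta_P(t))\,dt\leq(1+\epsilon)\int_0^T\!h\Big(\frac{90}{\epsilon^2}\Delta_\pi(t)\Big)dt.
\end{equation}

Moreover, if $F$ is exponential, then $P$ is prmp-LGFS for every $\theta$ and $B$, and so $\Delta_P\lst\Delta_\pi$.
\end{theorem}

Let $(t_k,t_k+L_k]$ be the $k$-th frame of $P$. The following lemma is the heart of the proof.

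\begin{lemma}\label{lem:key}
For every $\pi\in\Pi$, the runs of $P$ and $\pi$ can be constructed on one probability space so that, almost surely, every failed frame $k$ satisfies
\begin{equation}\label{eq:key}
\Delta_\pi(t)\geq t-t_k\quad\text{for all }t\in[t_k,t_k+L_k].
\end{equation}
\end{lemma}

We derive it from two estimates. Let $\G_x$ be the $\sigma$-field generated by the seed and the service times of all transmissions, past or future, of the packets with $s_i\leq x$. Let $\phi_k=1$ if frame $k$ fails and $\phi_k=0$ otherwise. The numbers $t_k$ and $L_k$ are functions of $\phi_{<k}=(\phi_1,\ldots,\phi_{k-1})$.

\begin{lemma}\label{lem:lower}
For all $\pi\in\Pi$ and $0\leq x<t$, almost surely
\[
\Prob\{U_\pi(t)\leq x\mid\G_x\}\geq e^{-\Lambda(x,t)}.
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:est}. \end{proof}

\begin{lemma}\label{lem:upper}
If $\Prob\{\phi_{<k}=f\}>0$, and $t_k,L_k$ are the values determined by $f$, then
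\[
p_k(f):=\Prob\{\phi_k=1\mid\phi_{<k}=f\}\leq e^{-\Lambda(t_k,t_k+L_k)}.
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:est}. \end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take a run of $\pi$ and independent uniform variables $V_1,V_2,\ldots$ on $(0,1)$. We construct a copy $\tilde\phi$ of $\phi$ by induction. We maintain that $\tilde\phi_{<k}$ has the law of $\phi_{<k}$, and that for every $f$
\begin{equation}\label{eq:meas}
\{\tilde\phi_{<k}=f\}\in\G_{t_k}\vee\sigma(V_1,\ldots,V_{k-1}),
\end{equation}
where $t_k$ is the value determined by $f$.

Fix $f$ of positive probability and let
\[
E=\{U_\pi(t_k+L_k)\leq t_k\},\qquad q=\Prob\{E\mid\tilde\phi_{<k}=f\}.
\]
By \eqref{eq:meas} and Lemmas~\ref{lem:lower} and~\ref{lem:upper}, we have $q\geq p_k(f)$. On $\{\tilde\phi_{<k}=f\}$, set $\tilde\phi_k=1$ exactly when $E$ occurs and $qV_k<p_k(f)$. This has conditional probability $p_k(f)$, as required. The event $E$ depends only on the seed and on packets that have arrived by time $t_k+L_k\leq t_{k+1}$. Hence \eqref{eq:meas} holds for $k+1$.

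Finally, draw the service times of $P$ from their conditional law given $\phi=\tilde\phi$. Both runs have the correct laws. Whenever frame $k$ fails, $U_\pi(t_k+L_k)\leq t_k$, which gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix a sample path on which \eqref{eq:key} holds. Let $u_k$ be the value of $u$ in frame $k$, and put $A_k=t_k-u_k$, so that $L_k=\theta A_k$. Add fictitious failed frames $k\leq0$ with $u_k=0$, $t_k=(1+\theta)^{k-1}t_1$ and $L_k=\theta t_k$. They tile $(0,t_1]$ and satisfy \eqref{eq:key}, because $\Delta_\pi(t)=t$ up to the first arrival. Each success delivers a different packet, so finitely many successes occur in bounded time, and $t_k\to\infty$.

Define $A(t)=t-u_k$ on $[t_k,t_{k+1})$. If frame $k$ succeeds, a packet generated after $u_{k+1}=t_k$ is delivered by time $t_{k+1}$. By induction, $\Delta_P(t)\leq A(t)$. Also,
\begin{equation}\label{eq:rec}
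A_{k+1}=\begin{cases}(1+\theta)A_k&\text{if frame $k$ fails},\\2\theta A_k&\text{if it succeeds}.\end{cases}
\end{equation}
In both cases $t_{k+1}-t_k\leq2\theta A_k$, and $A(t)\leq(1+2\theta)A_k$ on $[t_k,t_{k+1})$.

\emph{Proof of \eqref{eq:path}.} Let $\theta=1/4$ and $t\in[t_n,t_{n+1})$. Let $k<n$ be the last failed frame before frame $n$, and put $\tau=t_{k+1}$. Then $A_{k+1}=5L_k$, and $A_j=2^{-(j-k-1)}A_{k+1}$ for $k<j\leq n$. Hence
\[
t-\tau\leq\sum_{j=k+1}^n\frac{A_j}{2}\leq5L_k,\qquad A(t)\leq\frac32A_n\leq7.5L_k.
\]
Since $\Delta_\pi(\tau)\geq L_k$ by \eqref{eq:key}, we obtain \eqref{eq:path}.

\emph{Decomposition into ramps.} Let $T\in[t_n,t_{n+1})$. Let $z_1,\ldots,z_{J-1}$ be the values $A_k$ of the successful frames $k<n$, in order, and let $z_J=A_n$. Put $\alpha_1=0$ and $\alpha_{j+1}=2\theta z_j$. By \eqref{eq:rec}, the graph of $A$ on $(0,T]$ consists of $J$ ramps of slope one. Ramp $j$ starts at height $\alpha_j$ and ends at height at most $(1+2\theta)z_j$. Its part between heights $\alpha_j$ and $z_j$ is tiled by failed frames that end by time $T$. Let $\mathcal F$ be the set of all these failed frames.

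\emph{Proof of \eqref{eq:mean}.} Let $\theta=1/4$, $Z=\sum_jz_j^2$ and $Y=\sum_j\alpha_j^2$. Then $Y\leq Z/4$, so
\begin{equation}\label{eq:area}
2\int_0^T\Delta_P(t)\,dt\leq\frac94Z-Y\leq\frac83(Z-Y).
\end{equation}
A failed frame has $A_{k+1}^2-A_k^2=9L_k^2$. By \eqref{eq:key} and telescoping along each ramp,
\[
2\int_0^T\Delta_\pi(t)\,dt\geq\sum_{k\in\mathcal F}L_k^2=\frac19(Z-Y).
\]
Together these give \eqref{eq:mean}.

\emph{Proof of \eqref{eq:pen} and \eqref{eq:eps}.} Fix $\eta\in(0,1)$ and $w\geq0$. Put $v=(1+\theta)w/(\theta\eta)$ and $S=\sum_j(z_j-v)^+$. The ramps give
\begin{equation}\label{eq:up}
|\{t\leq T:\Delta_P(t)>(1+2\theta)v\}|\leq(1+2\theta)S.
\end{equation}
Since $(\alpha_{j+1}-v)^+\leq2\theta(z_j-v)^+$, the time during which $A>v$ within frames of $\mathcal F$ is
\begin{equation}\label{eq:low}
\sum_j\big[(z_j-v)^+-(\alpha_j-v)^+\big]\geq(1-2\theta)S.
\end{equation}
A failed frame in which $A$ exceeds $v$ has $(1+\theta)A_k>v$, that is, $\eta L_k>w$. By \eqref{eq:key}, $\Delta_\pi>w$ for a time at least $L_k-w\geq(1-\eta)L_k$ within this frame. With \eqref{eq:up} and \eqref{eq:low}, this yields
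\begin{equation}\label{eq:tail}
|\{t\leq T:\Delta_P(t)>Cw\}|\leq K|\{t\leq T:\Delta_\pi(t)>w\}|
\end{equation}
for all $w\geq0$, where
\[
K=\frac{1+2\theta}{(1-2\theta)(1-\eta)},\qquad C=\frac{(1+\theta)(1+2\theta)}{\theta\eta}.
\]
By taking limits in $w$, and since $K\geq1$, \eqref{eq:tail} also holds with $\geq$ in place of $>$ on both sides. Each set $\{y:h(y)>c\}$ is empty or a half-line, so integrating over $c$ gives
\[
\int_0^Th(\Delta_P(t))\,dt\leq K\int_0^Th(C\Delta_\pi(t))\,dt.
\]
The choice $\theta=1/4$, $\eta=1/2$ gives $K=6$ and $C=15$. The choice $\theta=\eta=\epsilon/8$ gives $C\leq90/\epsilon^2$ and $K\leq(1+\epsilon/4)/(1-3\epsilon/8)\leq1+\epsilon$.

\emph{The exponential case.} Here $H(y)=\mu y$, so hazard is proportional to total service. Suppose that no replay has started before the end of frame $k$. During that frame, the packets of its batch are fresher than all others in the system. Until one of them is delivered, prmp-LGFS therefore gives them $\min\{m,rN(t)\}$ servers, where $N(t)$ of them have arrived by time $t$. No plan gives them more. So either the frame succeeds at once, or its batch receives hazard $\Lambda(t_k,t_k+L_k)$. By induction no replay ever starts, and \eqref{known} applies.
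\end{proof}

The policy $P$ depends on neither the competitor, the horizon, nor the penalty. With $\theta=1/4$, Theorem~\ref{thm1} gives
\[
\Delta_P\lst7.5\,\Delta^{[5]}_\pi\quad\text{for all }\pi\in\Pi,
\]
which is the counterpart of \eqref{known} for arbitrary $F$. It also gives $\E[g(\Delta_P)]\leq\E[g(7.5\Delta_\pi^{[5]})]$ for every age penalty functional $g$ whose expectations exist, and $\bar\Delta_P\leq24\inf_\pi\bar\Delta_\pi$. Taking $h$ to be an indicator in \eqref{eq:eps} bounds the time spent above every age threshold, with a factor arbitrarily close to one after the threshold is rescaled.

The same argument covers two further settings.

\begin{corollary}\label{cor}
(a) In restart mode, for every $B\geq0$, a causal policy satisfies Theorem~\ref{thm1}(a) with the constants $7.5,5,24,6,15$ replaced by $9,7,54,12,18$.

(b) In resume mode, Theorem~\ref{thm1}(a) and (b) still hold if the service times are independent and packet $i$ has its own distribution $F_i$, revealed when it arrives.
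\end{corollary}
\begin{proof}
(a) Take $\theta=1/4$ and change Algorithm~\ref{alg} so that $t:=t+2L$ after a failure as well. Frames no longer overlap replays. If no packet of a batch is delivered during its frame, the batch holds $\min\{m,rN\}$ servers at the end, whatever $B$ is. The replay restarts these packets in place and needs no buffer. Lemmas~\ref{lem:upper} and~\ref{lem:key} hold with the same proofs.

A failure now gives $A_k=4L_k$ and $A_{k+1}=6L_k$, so we use fictitious frames with $t_k=(3/2)^{k-1}t_1$. In the proof of \eqref{eq:path}, take $\tau=t_k+L_k$. Then $t-\tau\leq7L_k$ and $A(t)\leq9L_k$. The ramps are now tiled by the periods $(t_k,t_k+2L_k]$ of failed frames, and \eqref{eq:area}, \eqref{eq:up} and \eqref{eq:low} are unchanged. Since $A_{k+1}^2-A_k^2=20L_k^2$, the ratio in \eqref{eq:mean} becomes $160/3<54$. For \eqref{eq:tail}, take $v=12w$. A failed period in which $A$ exceeds $v$ has $L_k>2w$, so $\Delta_\pi>w$ on at least a quarter of it. This gives $K=12$ and $C=18$.

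(b) Define hazard as $\sum_iH_i(y_i)$, with $H_i=-\ln(1-F_i)$. In resume mode, the proofs of the lemmas use only independence and the fact that each $H_i$ is non-decreasing and right-continuous.
\end{proof}

When the age is much larger than a service time, an additive bound is more informative than a ratio. Define
\[
\ell(\tau)=\frac{\E[\min\{X,\tau\}]}{F(\tau)},\qquad\ell=\inf_{0<\tau\leq\infty}\ell(\tau)\leq\E[X].
\]
Here $\ell(\tau)$ is the mean time to deliver a packet that is restarted after every $\tau$ units of service \cite{luby}.

\begin{theorem}\label{thm2}
Suppose that $\E[X]<\infty$, and let $\epsilon>0$. There is a causal policy $Q$ without replication such that, for all $\I$ with $B\geq1$,
\[
\bar\Delta_Q\leq\inf_{\pi\in\Pi}\bar\Delta_\pi+\gamma,
\]
where $\gamma=\min\{\E[X],\ell+\epsilon\}$ in restart mode and $\gamma=2\E[X]$ in resume mode. If $F$ is NBU, one can take $\gamma=\E[X]$ in both modes.
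\end{theorem}
\begin{proof} See Appendix~\ref{app:add}. \end{proof}

The last case recovers the gap $\E[X]$ of \cite{bss19}. We do not try to improve the refinements of that gap which use replication.

Our final result shows why Theorem~\ref{thm1} must differ from \eqref{known}.

\begin{theorem}\label{thm3}
(a) Consider resume mode with $B=\infty$ and any $m$. If $F$ is not exponential, then for some arrival sequence no policy $\pi^*$ satisfies $\Delta_{\pi^*}\lst\Delta_\pi$ for all $\pi\in\Pi$.

(b) In either mode and for every $C$, there are $F$ and $\I$ for which no policy $\pi^*$ satisfies $\Delta_{\pi^*}\lst C\Delta_\pi$ for all $\pi\in\Pi$.

(c) In either mode, let $m=1$ and let $\pi^*$ be a policy that does not depend on $F$. For every $C$, there are $F$, an arrival sequence and $\pi\in\Pi$ such that
\[
\E\int_0^1\Delta_{\pi^*}(t)\,dt>C\,\E\int_0^1\Delta_\pi(t)\,dt.
\]
\end{theorem}
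\begin{proof} See Appendix~\ref{app:conv}. \end{proof}

\section{Numerical Results}
We illustrate the bounds with an example that can be computed exactly. Let $m=1$, $B=\infty$ and $s_i=a_i=i/2$. Let $X$ equal $1$ or an integer $M\geq3$ with equal probability. This distribution is not NBU, so the guarantees of \cite{bss16,bss19} do not apply.

Under prmp-LGFS, every packet is displaced after half a unit of service. Nothing is ever delivered, and the average age is infinite. Under non-preemptive LGFS, each service begins with a packet that has just been generated, so the average age is
\[
\E[X]+\frac{\E[X^2]}{2\E[X]}=M+\frac1{M+1}.
\]
A policy that starts the newest packet at every integer time delivers packets of age $1$ at geometric intervals with mean $2$ and second moment $6$. Its average age is $1+6/4=2.5$.

Therefore, for every $M$, replay-LGFS with $\theta=1/4$ has average age at most $60$ by Theorem~\ref{thm1}. In restart mode we have $\ell=\ell(1)=2$, and the policy of Theorem~\ref{thm2} has average age at most $4.5$, since no $\epsilon$ is needed when the infimum $\ell$ is attained. At $M=999$, non-preemptive LGFS has average age above $999$.

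\section{Conclusion}
We have shown that the age-optimality of preemptive LGFS extends to all service time distributions, up to absolute constants, once the policy is allowed to replay the best schedule in hindsight. With resumed transmissions, exact optimality extends to no other distribution. We do not claim that our constants are the best possible, and we have not studied the cost of computing a replay. Whether Theorem~\ref{thm1} holds in resume mode with a finite buffer remains open.

\appendices
\section{Proof of Lemma~\ref{lem:replay}}\label{app:replay}
Put $L=t-x$ and $n=\min\{m,rN\}$. The function $H$ is non-decreasing and right-continuous, hence upper semicontinuous.

\emph{Resume mode.} Cut $(x,t]$ at the arrival times. In a piece of length $d$, the achievable service vectors are those with $0\leq y_i\leq d$, $\sum_iy_i\leq md$, and $y_i=0$ for packets yet to arrive. Each is achieved with finitely many preemptions by McNaughton's rule \cite{mcnaughton}, which lays the amounts end to end and cuts them into $m$ segments of length $d$. The service vectors of plans thus form a compact set, and some plan attains $\Lambda(x,t)$.

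Delay this plan by $L$. Whenever it serves fewer than $n$ packets, add other packets of the batch. Every packet receives at least its service under the plan, so the hazard is at least $\Lambda(x,t)$.

\emph{Restart mode.} Let $x+\delta$ be the first arrival time in the batch, so that $\delta>0$. Define
\[
H^*=\sup\Big\{\sum_jH(y_j):\sum_jy_j\leq L-\delta\Big\}.
\]
The transmissions of a plan are subintervals of $[x+\delta,t]$, at most $n$ of which run at once. Any finite family of them splits into $n$ sequences of disjoint intervals, so $\Lambda(x,t)\leq nH^*$.

It suffices to find lengths $y_j$ with $\sum_jy_j\leq L$ and $\sum_jH(y_j)\geq H^*$. Each of the $n$ servers then makes consecutive transmissions of these lengths, preceded by one that fills any unused time. There are three cases.

If $H(\delta)=0$, then at most $L/\delta$ terms of any sequence contribute. The supremum $H^*$ is attained by compactness.

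If $H(\delta)>0$ and $H^*<\infty$, take a finite sequence whose hazard is within $H(\delta)$ of $H^*$, and append the length $\delta$.

If $H^*=\infty$, then either $H(L)=\infty$ and the single length $L$ works, or $H(y)/y$ is unbounded as $y\downarrow0$. In the latter case, for each $i\geq1$ choose $y_i\leq2^{-i}L$ with $H(y_i)\geq2^iy_i$, and use it $\lfloor2^{-i}L/y_i\rfloor$ times. Each such block has hazard at least $L/2$, so the total is infinite. Almost surely this replay delivers a packet after finitely many transmissions. \hfill$\square$

\section{Proofs of Lemmas~\ref{lem:lower} and~\ref{lem:upper}}\label{app:est}
\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Run $\pi$ with the service times of all packets generated after $x$ replaced by $\infty$. Its transmissions of these packets up to time $t$ form a plan for $(x,t]$, with $\G_x$-measurable amounts of service $y_j$. The true run agrees with this run until one of these transmissions completes. Hence $U_\pi(t)\leq x$ if and only if their true service times satisfy $X_j>y_j$ for all $j$. The $X_j$ are independent of each other and of $\G_x$, so
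\begin{equation}\label{eq:exact}
\Prob\{U_\pi(t)\leq x\mid\G_x\}=\exp\Big(-\sum_jH(y_j)\Big).
\end{equation}
The right side is at least $e^{-\Lambda(x,t)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
A replay is not affected by packets outside its batch. The outcome of frame $l$ therefore depends only on the service times of packets that have arrived by time $t_l+L_l\leq t_{l+1}$. By induction, $\{\phi_{<k}=f\}\in\G_{t_k}$.

Condition on $\G_{t_k}$ within this event, and run $P$ with the service times of the batch of frame $k$ replaced by $\infty$. Let $y_j$ be the service that the transmissions of this batch receive during the frame and its replay, if there is one. Any packet that arrives by $t_k+L_k$ either belongs to the batch or was generated by $t_k$. So the $y_j$ are $\G_{t_k}$-measurable. By Algorithm~\ref{alg} and Lemma~\ref{lem:replay},
\[
\sum_jH(y_j)\geq\Lambda(t_k,t_k+L_k).
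\]
As above, the frame fails if and only if $X_j>y_j$ for all $j$. This has conditional probability $\exp(-\sum_jH(y_j))$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{app:add}
For $x\geq0$, call a packet \emph{new} if it is generated after $x$. Let $a(x)$ be the first arrival time of a new packet, and let $c_\pi(x)\geq a(x)$ be the first delivery time of one under $\pi$. Put $D_\pi(x)=\min\{c_\pi(x),T\}-a(x)$. Since $U_\pi(t)=|\{x:c_\pi(x)\leq t\}|$,
\begin{equation}\label{eq:dual}
\E\int_0^T(\Delta_Q-\Delta_\pi)\,dt=\int_{a(x)\leq T}\E[D_Q(x)-D_\pi(x)]\,dx.
\end{equation}
The domain on the right lies in $[0,T]$, and $D_\pi\geq0$ on it. In particular, a bound $\E[c_Q(x)]-a(x)\leq\gamma$ for all $x$ with $a(x)<\infty$ implies a gap of at most $\gamma$. In both policies below, the buffer holds one packet, and a fresher arrival replaces it.

\emph{Resume mode.} Let $e(y)=\E[X-y\mid X>y]$, which is right-continuous. Policy $Q$ uses one server, which takes the waiting packet whenever it is free. A packet that has received service $y$ is discarded in favor of the waiting packet as soon as the latter is fresher and $e(y)\geq\E[X]$.

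At time $a(x)$, either a new packet starts at once, or the packet in service has mean residual time below $\E[X]$. The mean wait for a new packet to start is thus at most $\E[X]$. From then on, the server works on new packets without pause until one is delivered. Given $\I$, each such packet has a cutoff $y$ that is determined when it starts, with $y=\infty$ or $e(y)\geq\E[X]$. In the latter case,
\[
\E[\min\{X,y\}]=\E[X]-(1-F(y))e(y)\leq F(y)\E[X],
\]
and the outer inequality also holds for $y=\infty$. Sum over the packets that are started. The mean time to the first delivery is at most $\E[X]$ times the probability of a delivery. Hence $\E[c_Q(x)]-a(x)\leq2\E[X]$.

\emph{Restart mode: the policy.} Fix $\tau$ with $F(\tau)>0$ and let $Z=\min\{X,\tau\}$. Each server works in slots. At the start of a slot, it takes the waiting packet if it has no packet or an older one, which it discards. Otherwise it restarts its own packet. The slot ends on completion or after time $\tau$. A server with no packet idles for a simulated copy of $Z$.

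Each server begins with an independent idle period $R$ with $\Prob\{R>y\}=\psi(y)/\psi(0)$, where $\psi(y)=\E[(Z-y)^+]$. The slot boundaries then form $m$ independent stationary renewal processes.

The first server to begin a slot after $a(x)$ takes a new packet, and it holds new packets until it delivers one. By Wald's identity, this takes mean time $\E[Z]/F(\tau)=\ell(\tau)$. Hence, with $R_1,\ldots,R_m$ independent copies of $R$,
\begin{equation}\label{eq:Q}
\E[c_Q(x)]-a(x)\leq\E[\min_iR_i]+\ell(\tau).
\end{equation}

The function $\ell(\cdot)$ is lower semicontinuous on $(0,\infty]$. If its infimum is not attained, then $\ell<\ell(\infty)=\E[X]$ and the infimum is approached as $\tau\downarrow0$. We choose $\tau$ with $\tau+\ell(\tau)\leq\gamma$. Since $R\leq\tau$, \eqref{eq:Q} completes the proof in this case.

Otherwise choose $\tau$ with $\ell(\tau)=\ell$. For almost every $y<\tau$,
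\begin{align*}
\psi(y)&=\E[Z]-\E[\min\{X,y\}]\\
&\leq\ell F(\tau)-\ell F(y)\leq\ell(1-F(y))=-\ell\psi'(y).
\end{align*}
So $\Prob\{R>y\}\leq e^{-y/\ell}$, and \eqref{eq:Q} gives
\begin{equation}\label{eq:Q2}
\E[D_Q(x)]\leq\ell/m+\ell.
\end{equation}

\emph{A lower bound in either mode.} Let $a(x)\leq T$, and consider a transmission $j$ of a new packet under $\pi$. Fix the seed and all other service times. Let $y_j$ be the service it would receive up to time $\min\{c_\pi(x),T\}$ if its own service time $X_j$ were infinite. It actually receives $\min\{X_j,y_j\}$ up to that time, and it completes by then exactly when $X_j\leq y_j$. Since $\E[\min\{X,y\}]\geq\ell F(y)$ for all $y$, summing over $j$ gives
\[
m\,\E[D_\pi(x)]\geq\ell\,\Prob\{c_\pi(x)\leq T\}.
\]
The integral of the last probability over $x$ is $T-\E[\Delta_\pi(T)]$. With \eqref{eq:dual} and \eqref{eq:Q2}, we get
\[
\frac1T\,\E\int_0^T(\Delta_Q-\Delta_\pi)\,dt\leq\ell+\frac{\ell}{m}\cdot\frac{\E[\Delta_\pi(T)]}{T}.
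\]
The age grows at rate at most one, so $\Delta_\pi(T)^2\leq2\int_0^T\Delta_\pi(t)\,dt$. If $\bar\Delta_\pi<\infty$, it follows that $\E[\Delta_\pi(T)]=O(\sqrt T)$. Hence $\bar\Delta_Q\leq\bar\Delta_\pi+\ell$.

\emph{NBU distributions.} Integrating the NBU inequality gives $\E[(X-y)^+]\leq(1-F(y))\E[X]$, so $\ell=\ell(\infty)=\E[X]$. With $\tau=\infty$, the slotted policy never preempts. Its analysis therefore applies in resume mode too. \hfill$\square$

\section{Proof of Theorem~\ref{thm3}}\label{app:conv}
The \emph{stalled run} of a policy is its run when all service times are infinite.

(a) Suppose that an optimal $\pi^*$ exists for every arrival sequence. Fix $x<t$. A policy that follows an optimal plan has $\Prob\{U(t)\leq x\}=e^{-\Lambda(x,t)}$, and the event $U(t)\leq x$ is the event $\Delta(t)\geq t-x$. By \eqref{eq:exact}, the plan associated with $\pi^*$ in the proof of Lemma~\ref{lem:lower} must then have hazard $\Lambda(x,t)$ almost surely.

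Suppose first that $b=\inf\{y:F(y)=1\}$ is finite. Take $m+1$ packets with $s_i=a_i=i\delta$, where $\delta=b/(m+2)$. Then $\Lambda((i-1)\delta,i\delta+b)=\infty$, and a plan attains this only by serving packet $i$ throughout $(i\delta,i\delta+b]$. So $\pi^*$ almost surely serves each packet from its arrival for as long as nothing is delivered. With positive probability, all service times exceed $(m+1)\delta$. Then $m+1$ packets are in service just after time $(m+1)\delta$, which is impossible.

Hence $H$ is finite everywhere. Given $y\geq0$, take $m$ old packets with $(s,a)=(1,2)$ and $m$ new packets with $(s,a)=(2,2+y)$. With positive probability all service times exceed $t$. So, for each fixed $(x,t)$ and almost every seed, the stalled run of $\pi^*$ attains $\Lambda(x,t)$.

For $z>0$, let $z'=\min\{v:H(v)\geq H(z)+1\}$, so that $z'>z$. The value $\Lambda(1,2+y+z')=mH(z')$ is attained only if every new packet receives service $z'$. The stalled run therefore devotes all servers to the new packets during $(2+y,2+y+z]$. Its hazard at time $2+y+z$ is at most $mH(y)+mH(z)$. Serving only the old packets gives $mH(y+z)$, so
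\[
H(y+z)\leq H(y)+H(z).
\]

Now let all $2m$ packets arrive at time $2$. By the same argument, the stalled run serves only new packets up to time $2+y+z$, with hazard $mH(y+z)$. Serving the old packets for time $y$ and the new ones for time $z$ gives $mH(y)+mH(z)$. This proves the reverse inequality. So $H$ is additive and monotone, hence linear, and $F$ is exponential.

(b) Let $m=1$ and $X\equiv1$. Choose $M>\max\{C,1\}$ with $M^2+1>C(M+1)$. Take two packets, with $(s,a)=(M^2-M,M^2)$ and $(s,a)=(M^2+\frac12,M^2+\frac12)$. Serving the first on arrival gives age $M+1$ at time $M^2+1$. Serving the second on arrival gives age $1$ at time $M^2+\frac32$. To be within a factor $C$ of the former, $\pi^*$ must serve the first packet throughout $(M^2,M^2+1]$. Its age at time $M^2+\frac32$ is then $M+\frac32>C$.

(c) Fix an integer $k>\max\{20C,1\}$ and let $s_i=a_i=4^{-k}i$. For $l=1,\ldots,k$, put $y_l=2^l4^{-k}$ and $p_l=ky_l/4<1$. Under $F_l$, let $X=y_l$ with probability $p_l$, and $X=2$ otherwise.

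Let $n_l$ be the number of transmissions that receive service at least $y_l$ by time $1$ in the stalled run of $\pi^*$. This run does not depend on $F$. A transmission that receives service $y$ contributes at most $2y$ to $\sum_ly_ln_l$, so this sum is at most $2$. Choose $l$ with $y_l\E[n_l]\leq2/k$. Under $F_l$, the probability that $\pi^*$ delivers anything by time $1$ is at most $p_l\E[n_l]\leq1/2$. Hence
\[
\E\int_0^1\Delta_{\pi^*}(t)\,dt\geq\frac14.
\]

Let $\pi$ start the newest packet at every positive multiple of $y_l$. Each trial succeeds independently with probability $p_l$. At every time $t\leq1$, therefore,
\[
\E[\Delta_\pi(t)]\leq y_l(1+1/p_l)\leq2^{-k}+4/k\leq5/k.
\]
The ratio is at least $k/20>C$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{kaul} S. Kaul, R. Yates, and M. Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
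\bibitem{survey} R. D. Yates, Y. Sun, D. R. Brown, S. K. Kaul, E. Modiano, and S. Ulukus, ``Age of information: An introduction and survey,'' arXiv:2007.08564, 2020.
\bibitem{bss16} A. M. Bedewy, Y. Sun, and N. B. Shroff, ``Optimizing data freshness, throughput, and delay in multi-server information-update systems,'' in \emph{Proc. IEEE ISIT}, 2016.
\bibitem{bss19} A. M. Bedewy, Y. Sun, and N. B. Shroff, ``Minimizing the age of information through queues,'' \emph{IEEE Trans. Inf. Theory}, 2019, arXiv:1709.04956.
\bibitem{multihop} A. M. Bedewy, Y. Sun, and N. B. Shroff, ``The age of information in multihop networks,'' arXiv:1712.10061, 2017.
\bibitem{sunkompella} Y. Sun and S. Kompella, ``Age-optimal multi-flow status updating with errors: A sample-path approach,'' arXiv:2310.00243, 2023.
\bibitem{champati} J. P. Champati, R. R. Avula, T. J. Oechtering, and J. Gross, ``On the minimum achievable age of information for general service-time distributions,'' arXiv:2001.06831, 2020.
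\bibitem{akar} N. Akar, M. Moltafet, S. Ulukus, M. Codreanu, and R. D. Yates, ``Squeezing the most out of preemption for AoI minimization: Single-source case,'' arXiv:2607.19216, 2026.
\bibitem{li} A. Li, Y. \.Ince, and E. Uysal, ``Optimal preemption: Guaranteeing information freshness in mean age and beyond,'' arXiv:2611.26378, 2026.
\bibitem{saurav} K. Saurav and R. Vaze, ``Minimizing age of information under arbitrary arrival model with arbitrary packet size,'' arXiv:2205.03399, 2022.
\bibitem{hall} L. A. Hall, A. S. Schulz, D. B. Shmoys, and J. Wein, ``Scheduling to minimize average completion time: Off-line and on-line approximation algorithms,'' \emph{Math. Oper. Res.}, vol. 22, no. 3, 1997.
\bibitem{luby} M. Luby, A. Sinclair, and D. Zuckerman, ``Optimal speedup of Las Vegas algorithms,'' \emph{Inf. Process. Lett.}, vol. 47, no. 4, 1993.
\bibitem{shaked} M. Shaked and J. G. Shanthikumar, \emph{Stochastic Orders}. Springer, 2007.
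\bibitem{mcnaughton} R. McNaughton, ``Scheduling with deadlines and loss functions,'' \emph{Management Science}, vol. 6, no. 1, 1959.
\end{thebibliography}
\end{document}
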